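\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{\bf Morse decomposition for random semiflows\\ by entrance times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Liu's Morse decomposition theorem for random
semiflows, with one necessary correction. The two assertions that order
the Morse sets and exclude cycles are proved as stated. The assertion
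that pull-back limit sets lie in the Morse sets is false as stated, already
for $\dot u=u-u^3$. We prove that it holds along the integer times, and in
continuous time once a set of times of arbitrarily small Lebesgue measure
is left out. In this form it holds for every entire orbit, which settles a
question of Liu. The proof rests on a first moment estimate for the time
at which an orbit enters a neighborhood of an attractor.
\end{abstract}

\section{Introduction}

This paper concerns Theorem 4.1 of Liu \cite{Liu}, which extends Morse
decompositions to infinite dimensional random dynamical systems. Its
deterministic model is due to Conley \cite{Con} for flows and to Rybakowski
\cite{Ryb} for semiflows.

\begin{theorem}[Conley, Rybakowski]
Let $M_1,\dots,M_n$ be a Morse decomposition of a compact invariant set $S$.
Every entire orbit in $S$ has its omega-limit set in some $M_p$ and its
alpha-limit set in some $M_q$ with $p\le q$. If $p=q$, the orbit lies in $M_p$.
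\end{theorem}

For instance, the flow of $\dot u=u-u^3$ on $S=[-1,1]$ has the Morse sets
$\{-1\},\{1\},\{0\}$, and the remaining orbits run from $0$ to $\pm1$.

For random flows, Morse decompositions were studied by Ochs \cite{Och} and
by Crauel, Duc and Siegmund \cite{CDS} using attraction in probability, and
by Liu, Ji and Su \cite{LJS} using pull-back attraction. Liu \cite{Liu}
treated random semiflows, in response to a problem of Caraballo and Langa.
(For a sequel see \cite{CLL}, which we have not been able to consult.)
His theorem has three parts. Parts (ii) and (iii) order the Morse sets
along connecting orbits and exclude cycles. Part (i) asserts that each
random variable in $S$ has an entire orbit $\sigma$ through it whose
pull-back limit sets lie in the union $M_D$ of the Morse sets:
\begin{equation}\label{printed}
\Omega_\sigma\cup\Omega^*_\sigma\subset M_D\quad\text{almost surely}.
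\end{equation}
Remark 4.4 of \cite{Liu} asks whether all entire orbits have this property.

Part (i) cannot be proved as it stands, because \emph{it is false}. In
Example \ref{ex} we have $M_D=\{-1,0,1\}$, while the only orbit through a
certain random variable has $\Omega_\sigma=\Omega_\sigma^*=[0,1]$. The proof in
\cite{Liu} relies on \cite[Lemma 4.3]{LJS}, by which an attractor pull-back
attracts all random compact subsets of its basin. The same example refutes
that lemma. Under the hypotheses of \cite{Liu} we prove the following
(Theorem \ref{main}): 1) parts (ii) and (iii) hold unchanged; 2) an entire
orbit passes through each random variable; 3) \emph{every} entire orbit
satisfies \eqref{printed} if the limits are taken along a suitable random
set of times, which contains $\Z$ and has a complement of arbitrarily small
measure. In particular \eqref{printed} is true in discrete time.

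The idea is as follows. Let $(A,R)$ be an attractor-repeller pair, and let
$\tau(\omega)$ be the time at which $\sigma$ first enters a neighborhood of $A$.
The pull-back point $\sigma_t(\theta_{-t}\omega)$ is near $A(\omega)$ when
$\tau(\theta_{-t}\omega)-t$ is very negative, and near $R(\omega)$ when it is
very positive. It is rarely in between, since
\[
\sum_{k\in\Z}\PP\{|\tau\circ\theta_{-k}-k|\le N\}
=\sum_{k\in\Z}\PP\{|\tau-k|\le N\}\le 2N+1 .
\]
This treats both limit sets at once. Parts (ii) and (iii) then follow from
Poincar\'e recurrence. In contrast to \cite{Liu}, we need no forward invariant
neighborhoods, no invariance properties of basins or limit sets, no attraction
theorem for subsets of the basin, and no gluing of backward orbits.

The entrance time is a known tool. It is used to build Lyapunov functions for
random flows in \cite[Lemma 4.4]{LJS}, following \cite{AS,BS}. The estimate
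above is a standard Borel--Cantelli computation. That pull-back attraction can
hold along the integers and fail in continuous time was shown, for a different
system, by Crauel and Scheutzow \cite[Section 6]{CS}. We use no result of
\cite{Liu} or \cite{LJS}, and we do not discuss the part of \cite{Liu} on chain
recurrence. Statement numbers refer to the arXiv versions.

\section{Preliminaries}

Let $X$ be a Polish space, and let $(\theta_t)_{t\in\R}$ be a measurable flow
on a probability space $(\Omega,\mathcal F,\PP)$ that preserves $\PP$. A
\emph{random semiflow} is a measurable map
$\varphi:\R^+\times\Omega\times X\to X$ such that each $\varphi(t,\omega):X\to X$
is continuous and
\[
\varphi(0,\omega)={\rm id},\qquad
\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\varphi(s,\omega)\quad(t,s\ge0).
\]
Neither ergodicity nor continuity in $t$ is assumed.

A \emph{random compact set} is a family of compact sets $K(\omega)$ such that
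$\dist(y,K(\cdot))$ is measurable for each $y\in X$. It is \emph{invariant} if,
almost surely, $\varphi(t,\omega)K(\omega)=K(\theta_t\omega)$ for all $t\ge0$.
We fix a nonempty invariant random compact set $S$. A \emph{random open set in
$S$} is a family of relatively open sets $U(\omega)\subset S(\omega)$ with
measurable graph. Its omega-limit set is
\[
\Omega_U(\omega)=\bigcap_{r\ge0}\overline{\bigcup_{t\ge r}
\varphi(t,\theta_{-t}\omega)U(\theta_{-t}\omega)} .
\]
The next three definitions follow \cite{Liu}.

\begin{definition}
An invariant random compact set $A\subset S$ is an \emph{attractor} if
$\Omega_U=A\subset U$ almost surely for some random open set $U$ in $S$. The
corresponding \emph{repeller} is
\[
R(\omega)=\{y\in S(\omega)\mid\varphi(t,\omega)y\notin U(\theta_t\omega)
\text{ for all }t\ge0\}.
\]
\end{definition}

\begin{definition}
Let $A_0,\dots,A_n$ be attractors, with neighborhoods $U_i$ and repellers $R_i$,
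such that almost surely
\[
\emptyset=A_0\subsetneq\dots\subsetneq A_n=S,\qquad
S=R_0\supsetneq\dots\supsetneq R_n=\emptyset .
\]
(We take $U_0=\emptyset$ and $U_n=S$.) The family $D$ of random compact sets
$M_i=A_i\cap R_{i-1}$, $1\le i\le n$, is a \emph{Morse decomposition} of $S$.
We write $M_D=\bigcup_iM_i$.
\end{definition}

We fix such a $D$. Choose $\Omega_0\in\mathcal F$ of full measure on which all the
almost sure relations above hold. Call $\omega$ \emph{regular} if
$\theta_k\omega\in\Omega_0$ for all $k\in\Z$. Almost every $\omega$ is regular.

\begin{remark}\label{sets}
On $\Omega_0$ the sets $M_i$ are pairwise disjoint, and
\begin{equation}\label{MD}
M_D=\bigcap_{i=0}^n(A_i\cup R_i).
\end{equation}
Indeed, $M_j\subset A_i$ for $j\le i$ and $M_j\subset R_i$ for $j>i$. This gives
the inclusion $\subset$, and also disjointness, as $A_i\cap R_i=\emptyset$.
Conversely, let $y$ belong to the right side and let $i$ be least with
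$y\in A_i$. Then $i\ge1$ and $y\in R_{i-1}$, so $y\in M_i$.
\end{remark}

\begin{definition}
A \emph{path over $\omega$} is a family of points $\gamma_t\in S(\theta_t\omega)$,
$t\in\R$, with $\gamma_{t+s}=\varphi(s,\theta_t\omega)\gamma_t$ for $s\ge0$. It
\emph{lies on} $K$ if $\gamma_t\in K(\theta_t\omega)$ for all $t$. An \emph{entire
orbit through $x$} is a family $\sigma=(\sigma_t)_{t\in\R}$ of random variables
such that $\sigma_0=x$ and $\sigma_\cdot(\omega)$ is a path over $\omega$ for almost
every $\omega$. Its \emph{limit sets} $\Omega_\sigma(\omega)$ and
$\Omega^*_\sigma(\omega)$ consist of the limits of convergent sequences
\[
\sigma_{t_k}(\theta_{-t_k}\omega)
\]
with $t_k\to+\infty$ and $t_k\to-\infty$, respectively.
\end{definition}

When the times $t_k$ are restricted to a set $T\subset\R$, we write
$\Omega_{\sigma,T}(\omega)$ and $\Omega^*_{\sigma,T}(\omega)$.

Besides the theorems of Tonelli and Poincar\'e, we use two standard facts on
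measurability.

\begin{proposition}[Projection theorem, {\cite[Theorem III.23]{CV}}]\label{proj}
The projection to $\Omega$ of a set in $\mathcal B(\R)\otimes\mathcal F$ belongs to
the $\PP$-completion of $\mathcal F$.
\end{proposition}

\begin{proposition}[Filippov's lemma, {\cite[Theorem 18.17]{AB}}]\label{fil}
Over any measurable space, let $K$ be a random compact set in $X$. Let
$f(\omega,z)\in X$ be measurable in $\omega$ and continuous in $z\in X$. If $y$ is
measurable and $y(\omega)\in f(\omega,K(\omega))$ for all $\omega$, then there is a
measurable $z$ with $z(\omega)\in K(\omega)$ and $f(\omega,z(\omega))=y(\omega)$ for
all $\omega$.
\end{proposition}

\section{Morse decomposition of invariant random compact sets}

We begin with the existence of orbits.

\begin{lemma}\label{exist}
An entire orbit passes through every random variable $x$ in $S$.
\end{lemma}

\noindent{\bf Proof.} We work on the measurable set of regular $\omega$ with
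$x(\omega)\in S(\omega)$, and put $\sigma_t=x$ on its null complement. Let $x_0=x$.
Since $S(\theta_{-k}\omega)=\varphi(1,\theta_{-k-1}\omega)S(\theta_{-k-1}\omega)$,
Proposition \ref{fil} gives, by induction, random variables
$x_k(\omega)\in S(\theta_{-k}\omega)$ with
$\varphi(1,\theta_{-k-1}\omega)x_{k+1}(\omega)=x_k(\omega)$. Put
$\sigma_t(\omega)=\varphi(t+k,\theta_{-k}\omega)x_k(\omega)$ for any integer
$k\ge\max(0,-t)$. By the cocycle property this does not depend on $k$ and
defines a path. \hfill$\Box$

\medskip
The \emph{entrance times} of a path $\gamma$ over $\omega$ are
\[
\tau_i(\gamma)=\inf\{t\in\R\mid\gamma_t\in U_i(\theta_t\omega)\}\in[-\infty,+\infty],
\qquad 0\le i\le n,
\]
where $\inf\emptyset=+\infty$. The next lemma contains all the dynamics we need.

\begin{lemma}\label{path}
Let $\omega$ be regular, and let $\gamma$ and $\gamma^k$, $k\ge1$, be paths over $\omega$.
\begin{description}
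\item[(a)] Suppose $\gamma^k_0\to y$. If $\tau_i(\gamma^k)\to-\infty$, then
$y\in A_i(\omega)$. If $\tau_i(\gamma^k)\to+\infty$, then $y\in R_i(\omega)$.
\item[(b)] If $\tau_i(\gamma)=-\infty$, then $\gamma$ lies on $A_i$. If
$\tau_i(\gamma)=+\infty$, then $\gamma$ lies on $R_i$. If $\tau_i(\gamma)$ is finite,
then $\gamma_m\notin M_D(\theta_m\omega)$ for all integers $m<\tau_i(\gamma)$.
\end{description}
\end{lemma}

\noindent{\bf Proof.} We drop the index $i$.

(a) In the first case there are $s_k\to+\infty$ with
$\gamma^k_{-s_k}\in U(\theta_{-s_k}\omega)$ for large $k$. Hence
$\gamma_0^k\in\varphi(s_k,\theta_{-s_k}\omega)U(\theta_{-s_k}\omega)$, and
$y\in\Omega_U(\omega)=A(\omega)$. In the second case fix $t\ge0$. For large $k$, the
point $\varphi(t,\omega)\gamma^k_0=\gamma^k_t$ belongs to the closed set
$S(\theta_t\omega)\setminus U(\theta_t\omega)$. By continuity so does
$\varphi(t,\omega)y$. Thus $y\in R(\omega)$.

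(b) If $\tau(\gamma)=-\infty$, then as in (a),
$\gamma_m\in\Omega_U(\theta_m\omega)=A(\theta_m\omega)$ for every integer $m$. The
invariance of $A$ extends this to all real times. The second claim is the
definition of $R$. For the third, $\gamma$ is outside $U\supset A$ at time $m$, and
it is outside $R$ at time $m$ because it enters $U$ later. Now apply \eqref{MD}.
\hfill$\Box$

\medskip
The following estimate requires no integrability.

\begin{lemma}\label{time}
Let $\tau:\Omega\to[-\infty,+\infty]$ be measurable. For almost every $\omega$ and
every $\epsilon\in(0,1)$ there is a Borel set $T\supset\Z$ with
$\Leb(\R\setminus T)<\epsilon$ such that
\[
|\tau(\theta_{-t}\omega)-t|\to\infty\quad\text{as }|t|\to\infty,\ t\in T .
\]
\end{lemma}

\noindent{\bf Proof.} Let $\lambda$ be Lebesgue measure plus counting measure on
$\Z$. For $N=1,2,\dots$ put $J_N(\omega)=\{t:|\tau(\theta_{-t}\omega)-t|\le N\}$. By
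Tonelli's theorem and the invariance of $\PP$,
\[
\mathbb E\,\lambda(J_N)=\int_\R\PP\{|\tau-t|\le N\}\,\lambda({\rm d}t)
=\mathbb E\,\lambda\{t:|\tau-t|\le N\}\le4N+1 .
\]
So for almost every $\omega$, all the sets $J_N(\omega)$ have finite
$\lambda$-measure. Choose $r_N$ with
$\lambda(J_N(\omega)\setminus[-r_N,r_N])<2^{-N}\epsilon$, and let $T$ be the
complement of $\bigcup_N(J_N(\omega)\setminus[-r_N,r_N])$. Then
$\lambda(\R\setminus T)<\epsilon<1$, which forces $T\supset\Z$. Finally,
$|\tau(\theta_{-t}\omega)-t|>N$ whenever $t\in T$ and $|t|>r_N$. \hfill$\Box$

\begin{theorem}\label{main}
Let $D=\{M_i\}_{i=1}^n$ be a Morse decomposition of $S$.
\begin{description}
\item[(i)] Every random variable in $S$ has an entire orbit through it. Let
$\sigma$ be any entire orbit. For almost every $\omega$ and every $\epsilon>0$ there
is a Borel set $T\supset\Z$ with $\Leb(\R\setminus T)<\epsilon$ such that
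\[
\Omega_{\sigma,T}(\omega)\cup\Omega^*_{\sigma,T}(\omega)\subset M_D(\omega).
\]
In particular, $\Omega_{\sigma,\Z}\cup\Omega^*_{\sigma,\Z}\subset M_D$ almost surely.
\item[(ii)] Let $\sigma$ be an entire orbit with $\Omega_\sigma\subset M_p$ and
$\Omega_\sigma^*\subset M_q$ almost surely. Then $p\le q$, with equality if and only
if $\sigma$ lies on $M_p$ almost surely. If $p<q$, then almost surely $\sigma$ does
not lie on $M_D$.
\item[(iii)] Let $\sigma^1,\dots,\sigma^l$ be entire orbits with
$\Omega_{\sigma^k}\subset M_{j_{k-1}}$ and $\Omega^*_{\sigma^k}\subset M_{j_k}$ almost
surely, $1\le k\le l$. Then $j_0\le j_l$. The inequality is strict if and only if
some $\sigma^k$ fails to lie on $M_D$ with positive probability. Otherwise
$j_0=\dots=j_l$.
\end{description}
\end{theorem}

\noindent{\bf Proof.} Existence is Lemma \ref{exist}. Fix an entire orbit $\sigma$
and write $\tau_i(\omega)=\tau_i(\sigma_\cdot(\omega))$. On a measurable set of full
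measure we have $\sigma_t(\omega)=\varphi(t+k,\theta_{-k}\omega)\sigma_{-k}(\omega)$
for all $k\in\Z$ and $t\ge-k$. So $\sigma$ is jointly measurable there, and
$\{\tau_i<c\}$ is the projection of the measurable set
$\{(t,\omega)\mid t<c,\ \sigma_t(\omega)\in U_i(\theta_t\omega)\}$. By Proposition
\ref{proj} there is a null set $Z\in\mathcal F$ off which $\sigma_\cdot(\omega)$ is a
path and every $\tau_i$ is $\mathcal F$-measurable. We put $\tau_i=+\infty$ on $Z$.

If $\theta_{-t}\omega\notin Z$, then $\gamma^t_s:=\sigma_{t+s}(\theta_{-t}\omega)$,
$s\in\R$, is a path over $\omega$, and
\begin{equation}\label{shift}
\gamma^t_0=\sigma_t(\theta_{-t}\omega),\qquad
\tau_i(\gamma^t)=\tau_i(\theta_{-t}\omega)-t .
\end{equation}

(i) Apply Lemma \ref{time} to each $\tau_i$ and intersect the $n+1$ sets obtained.
Then delete the times $t$ with $\theta_{-t}\omega\in Z$. For almost every $\omega$
these times include no integer and, by Tonelli's theorem, form a Lebesgue null
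set. We get $T\supset\Z$ with $\Leb(\R\setminus T)<\epsilon$ such that, for every
$i$, $|\tau_i(\gamma^t)|\to\infty$ as $|t|\to\infty$ in $T$.

Let $y=\lim\gamma^{t_k}_0$ with $t_k\in T$ and $|t_k|\to\infty$. For each $i$, a
subsequence of $\tau_i(\gamma^{t_k})$ tends to $-\infty$ or to $+\infty$. Hence
$y\in A_i(\omega)\cup R_i(\omega)$ by Lemma \ref{path}(a), and $y\in M_D(\omega)$ by
\eqref{MD}.

(ii) Off $Z$ we have $\tau_0=+\infty$ and $\tau_n=-\infty$. For regular
$\omega\notin Z$ define
\[
a=\min\{i\mid\tau_i(\omega)<+\infty\},\qquad b=\min\{i\mid\tau_i(\omega)=-\infty\},
\]
so that $1\le a\le b\le n$. We apply Lemma \ref{path}(b). If $a=b$, the path
$\sigma_\cdot(\omega)$ lies on $A_a\cap R_{a-1}=M_a$. If $a<b$, then $\tau_a(\omega)$
is finite and the path does not lie on $M_D$. It remains to show that $a=p$ and
$b=q$ almost surely.

Split $\Omega\setminus Z$ into countably many measurable pieces according to the
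value of $(\lfloor\tau_0\rfloor,\dots,\lfloor\tau_n\rfloor)$, where
$\lfloor\pm\infty\rfloor=\pm\infty$. By Poincar\'e recurrence, for almost every
$\omega$ the point $\theta_{-k}\omega$ is in the same piece as $\omega$ for infinitely
many positive and infinitely many negative integers $k$. Along these $k$,
\eqref{shift} gives
\begin{align*}
\tau_a(\gamma^k)&\to-\infty,&\tau_{a-1}(\gamma^k)&=+\infty&&\text{as }k\to+\infty,\\
\tau_b(\gamma^k)&=-\infty,&\tau_{b-1}(\gamma^k)&\to+\infty&&\text{as }k\to-\infty .
\end{align*}
In each direction the points $\gamma_0^k$ have a limit point in the compact set
$S(\omega)$. By Lemma \ref{path}(a), $\Omega_\sigma(\omega)$ therefore meets
$M_a(\omega)$, and $\Omega^*_\sigma(\omega)$ meets $M_b(\omega)$. The Morse sets are
disjoint, so $a=p$ and $b=q$.

(iii) By (ii), $j_0\le j_1\le\dots\le j_l$, and $j_{k-1}=j_k$ exactly when $\sigma^k$
lies on $M_D$ almost surely. \hfill$\Box$

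\medskip
For convergence in probability, the notion used in \cite{CDS}, no times need be
left out.

\begin{corollary}
For every entire orbit $\sigma$,
$\dist(\sigma_t(\omega),M_D(\theta_t\omega))\to0$ in probability as $t\to\pm\infty$.
\end{corollary}

\noindent{\bf Proof.} Every sequence of times with $|t_k|\to\infty$ has a
subsequence whose terms are at mutual distance at least $1$, and it suffices to
treat such sequences. Lemma \ref{time} and part (i) hold, with the same proofs,
when $\{t_k\}$ replaces $\Z$ as the set of times contained in $T$. Since $S(\omega)$
is compact, $\dist(\sigma_{t_k}(\theta_{-t_k}\omega),M_D(\omega))\to0$ almost surely.
This random variable has the same law as
$\dist(\sigma_{t_k}(\omega),M_D(\theta_{t_k}\omega))$. \hfill$\Box$

\begin{remark}
Suppose that $\sigma_\cdot(\omega)$ is a path for every $\omega$, and that almost surely
the finite values of each $\tau_i(\sigma_\cdot(\theta_t\omega))$ are $o(|t|)$ as
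$|t|\to\infty$. Then $|\tau_i(\gamma^t)|\to\infty$ along all real times, and the proof
of (i) gives \eqref{printed} itself. This covers the deterministic case, in which
$\Omega$ is a point.
\end{remark}

We close by showing that in general one cannot take $T=\R$.

\begin{example}\label{ex}
Let $\psi_t$ be the flow of $\dot u=u-u^3$ on $X=S=[-1,1]$, and let
$\varphi(t,\omega)=\psi_t$. Take $n=3$ and
\begin{align*}
A_1&=\{-1\},&U_1&=[-1,-\tfrac12),&R_1&=[0,1],\\
A_2&=\{-1,1\},&U_2&=[-1,-\tfrac12)\cup(\tfrac12,1],&R_2&=\{0\}.
\end{align*}
This is the Morse decomposition in the introduction of \cite{Liu}, and
$M_D=\{-1,0,1\}$. Use either of the following ergodic flows $\theta$ and random
variables $x$.
\begin{itemize}
\item $\Omega=\R/2\pi\Z$ with the uniform measure, $\theta_t\omega=\omega+t$, and
$x(\omega)=\sin^2\omega$.
\item $\Omega$ is two-sided Wiener space, $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, and
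$x(\omega)=\sin^2\omega(1)$.
\end{itemize}
In both cases $t\mapsto x(\theta_{-t}\omega)$ is continuous, and almost surely it takes
each of the values $0$ and $1$ at arbitrarily large positive and negative times.
In the second case this holds because the continuous function
$\omega(1-t)-\omega(-t)$ has independent standard normal values at the integers,
and so is unbounded above and below on each half-line.

The only entire orbit through $x$ is $\sigma_t=\psi_t(x)$. The function
\[
f(t)=\sigma_t(\theta_{-t}\omega)=\psi_t\bigl(x(\theta_{-t}\omega)\bigr)\in[0,1]
\]
is continuous. As $0$ and $1$ are fixed by $\psi_t$, it too takes both values at
arbitrarily large positive and negative times. By the intermediate value theorem,
\[
\Omega_\sigma(\omega)=\Omega_\sigma^*(\omega)=[0,1]\not\subset M_D
\quad\text{almost surely}.
\]
Thus part (i) of \cite[Theorem 4.1]{Liu} fails. Changing $x$ or $\sigma$ on a null set
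does not help. For almost every $\omega$ this changes $f$ only on a Lebesgue null set
of times, and by continuity every point of $[0,1]$ remains a limit point.

Finally, $x$ lies almost surely in the basin $(0,1]$ of the attractor $\{1\}$, yet
$\{1\}$ does not pull-back attract it. This contradicts \cite[Lemma 4.3]{LJS}.
\end{example}

\end{document}
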